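\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Global stabilization of a spatial SIS system]{Global stabilization of a spatial SIS epidemic system with arbitrary diffusion rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the susceptible-infected-susceptible (SIS) system
\begin{equation}\tag{$\ast$}
\begin{cases}
S_t=d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x)I, &x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I, &x\in\Omega,\ t>0,
\end{cases}
\end{equation}
with zero-flux boundary conditions in a smooth bounded domain $\Omega\subset\R^n$. Allen, Bolker, Lou and Nevai conjectured that its endemic equilibrium is globally stable. This is true if $d_S=d_I$ or if $\beta/\gamma$ is constant, but it was recently shown to fail for some coefficients with $\beta>\gamma$ everywhere. By arranging the dissipation of a Lyapunov function into a quadratic form, we prove the conjecture for all diffusion rates and all domains whenever $\max(1-\gamma/\beta)<51\min(1-\gamma/\beta)$, and in particular whenever $\beta\geq1.02\,\gamma$. With no condition on $\beta-\gamma$, we prove that an endemic equilibrium whose prevalence is everywhere at least $13\%$ is globally stable. The convergence is exponential. The same results, with the same constants, hold for the SIS patch model on every connected symmetric network.
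\end{abstract}

\subjclass[2020]{35B35, 35B40, 35K57, 92D30}
\keywords{SIS epidemic model, unequal diffusion rates, Lyapunov function, global stability, exponential decay}

\maketitle

\section{Introduction}

In order to understand how movement and a heterogeneous habitat affect the persistence of a disease, Allen, Bolker, Lou and Nevai \cite{ABLN08} introduced the system
\begin{equation}\label{SIS}
\begin{cases}
S_t=d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x)I, &x\in\Omega,\ t>0,\\
I_t=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I, &x\in\Omega,\ t>0,\\
\frac{\partial S}{\partial\nu}=\frac{\partial I}{\partial\nu}=0, &x\in\partial\Omega,\ t>0,\\
S(x,0)=S_0(x),\ I(x,0)=I_0(x), &x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$, $n\geq1$, is a smooth bounded domain with outer normal $\nu$. The unknowns $S$ and $I$ are the densities of susceptible and infected individuals, and $d_S,d_I>0$ are their diffusion rates. The transmission rate $\beta$ and the recovery rate $\gamma$ are positive and H\"older continuous on $\bar\Omega$. The total population $N=\int_\Omega(S+I)$ is conserved. A positive steady state $(S^*,I^*)$ with total population $N$ is called an \emph{endemic equilibrium}.

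It was proved in \cite{ABLN08} that the disease dies out if the basic reproduction number $\mathcal R_0$ is less than one, and that there is a unique endemic equilibrium if $\mathcal R_0>1$. Its global stability was conjectured there. To describe what is known, we set
\[
r(x)=1-\frac{\gamma(x)}{\beta(x)},\qquad r_{\min}=\min_{\bar\Omega}r,\qquad r_{\max}=\max_{\bar\Omega}r,\qquad p(x)=\frac{I^*(x)}{S^*(x)+I^*(x)}.
\]
Thus $p$ is the prevalence at equilibrium. Where $r$ is positive, it is the prevalence that would be reached without movement.

Peng and Liu \cite{PL} proved the conjecture in two cases. When $d_S=d_I$, the sum $S+I$ solves the heat equation, and \eqref{SIS} reduces asymptotically to a scalar logistic equation. When $r$ is constant, the equilibrium is constant as well and a Lyapunov function is available. In that case one can take, for instance, the Volterra function
\begin{equation}\label{E}
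\mathcal E(S,I)=\int_\Omega\Big(S-S^*-S^*\ln\frac{S}{S^*}\Big)+\int_\Omega\Big(I-I^*-I^*\ln\frac{I}{I^*}\Big).
\end{equation}

If $d_S\ne d_I$ and $r$ is not constant, both arguments break down. Bai, Du, Li and Zhou \cite{BDLZ} obtained the first stability criterion in this situation. It concerns local stability, and they applied it when one diffusion rate is small or large. Recently Li, Song, Zhang and Zhou \cite{LSZZ} disproved the conjecture in its full generality: on an interval, \eqref{SIS} can have nonstationary positive time-periodic solutions, even with $\beta>\gamma$ at every point.

What remains of the problem is therefore to find the environments in which the conjecture holds. Is there a genuinely heterogeneous class of ratios $\beta/\gamma$ for which it holds regardless of how the two groups move? In particular, does a sufficiently large lower bound on $\beta/\gamma$ exclude oscillations? To our knowledge, no global result valid for all diffusion rates has been obtained for a nonconstant ratio. We answer both questions affirmatively, and the required lower bound turns out to be very close to one.

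\begin{theorem}\label{T1}
Let $d_S,d_I,N>0$ be arbitrary, and assume one of the following:
\begin{itemize}
\item[(A)] $r_{\max}<51\,r_{\min}$;
\item[(B)] there is an endemic equilibrium with $p\geq0.13\,r_{\max}$ on $\bar\Omega$.
\end{itemize}
Then \eqref{SIS} has exactly one endemic equilibrium $(S^*,I^*)$, and it is globally asymptotically stable. More precisely, it is stable in $[C(\bar\Omega)]^2$ among solutions with total population $N$, and for all nonnegative $S_0,I_0\in C(\bar\Omega)$ with $I_0\not\equiv0$ and $\int_\Omega(S_0+I_0)=N$ there are $C,\lambda>0$ such that
\begin{equation}\label{decay}
\|S(\cdot,t)-S^*\|_{L^\infty}+\|I(\cdot,t)-I^*\|_{L^\infty}\leq Ce^{-\lambda t}\quad\text{for all }t\geq0.
\end{equation}
\end{theorem}

\begin{remark}
Since $r_{\max}<1$, condition (A) holds whenever
\[
\beta(x)\geq1.02\,\gamma(x)\quad\text{on }\bar\Omega.
\]
It also contains the case of a constant ratio $\beta/\gamma>1$ from \cite{PL}. It involves neither the domain nor the size or oscillation of $\beta$. By the example in \cite{LSZZ}, the number $1.02$ cannot be replaced by every number greater than $1$, and $51$ cannot be replaced by an arbitrarily large number.
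\end{remark}

\begin{remark}
Condition (B) allows low-risk sites, where $\beta<\gamma$. It holds whenever $p\geq0.13$ on $\bar\Omega$. Hence, whatever the coefficients are, sustained oscillations are possible only if the equilibrium prevalence is below $13\%$ somewhere.
\end{remark}

The same authors \cite{ABLN07} proposed the patch model
\begin{equation}\label{patch}
\begin{cases}
S_j'=d_S\sum_kL_{jk}(S_k-S_j)-\beta_j\frac{S_jI_j}{S_j+I_j}+\gamma_jI_j,\\[1mm]
I_j'=d_I\sum_kL_{jk}(I_k-I_j)+\beta_j\frac{S_jI_j}{S_j+I_j}-\gamma_jI_j,
\end{cases}\qquad j=1,\dots,J,
\end{equation}
where $\beta_j,\gamma_j>0$ and $(L_{jk})$ is nonnegative, symmetric and irreducible.

\begin{theorem}\label{T2}
Theorem \ref{T1} holds for \eqref{patch}, with $\bar\Omega$ replaced by $\{1,\dots,J\}$ and integrals replaced by sums.
\end{theorem}

\noindent\textbf{Outline of proof}: Our plan resembles that of Jin and Wang \cite{JW}, who met a similar obstacle in the attraction-repulsion Keller-Segel system. There, too, a linear combination of two unknowns is useful only for equal diffusion rates. They used an identity for a mixed product to exchange an indefinite coupling for cross terms, organized the outcome into quadratic forms, and obtained exponential decay by bounding the Lyapunov function by its dissipation.

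We start from \eqref{E}. Functionals of this kind around nonconstant states are well known; see \cite{MMP,NSW}. With $U=d_II^*$ and $z=\ln\frac{I}{I^*}-\ln\frac{S}{S^*}$, the derivative of $\mathcal E$ contains the indefinite term
\[
-\int_\Omega(e^z-1-z)\Delta U,
\]
which vanishes when $r$ is constant. To control it we add the mixed identity
\[
-\int_\Omega R\,\Delta U=\int_\Omega\nabla U\cdot\nabla R,
\]
where $R=R(y,z)$ is a function to be chosen and $y$ is an increasing function of $U$. The gradient terms then contain a quadratic form in $(\nabla z,\nabla U)$, which is nonnegative if $4R_y\geq R_z^2$. This condition does not involve $d_S$ or $d_I$. The remaining terms have the right sign if $R$ lies between two explicit obstacles. The main new step, Lemma \ref{LR}, is the construction of a function $R$ that meets both requirements. Once $\mathcal E$ is known to decrease, we derive two-sided bounds for the solution and then exponential decay. For the patch model we compare each edge of the network with an interval.

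We do not determine the optimal constants in (A) and (B), and we do not expect $51$ and $0.13$ to be optimal. Networks with asymmetric movement are not covered either.

\section{Some basic inequalities}

Throughout the paper, $c$ and $C$ denote positive constants that may change from line to line. We set
\[
\sigma(y)=\frac{e^y}{1+e^y},\qquad y_0=-\ln50,\qquad D(z)=e^z-1-z,
\]
so that $\sigma(y_0)=\frac1{51}$, and
\begin{equation}\label{G}
G(y,z)=\big(\sigma(y+z)-\sigma(y)\big)(e^z-1)=\frac{\sigma(y)(e^z-1)^2}{1+e^{y+z}}.
\end{equation}
The number $51$ is dictated by the following lemma.

\begin{lemma}\label{Ls}
For all $y>y_0$ we have $(y-y_0)\sup_{\eta\geq y}\sigma''(\eta)\leq2\sigma'(y)$.
\end{lemma}

\begin{proof}
Put $v=1-2\sigma(y)$, which decreases with $y$, and $\tau=y-y_0$. Then
\[
\sigma'(y)=\frac{1-v^2}{4},\qquad\sigma''(y)=\frac{v(1-v^2)}{4},\qquad\tau=\ln50-\ln\frac{1+v}{1-v}.
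\]
If $v\leq0$, the supremum is nonpositive and there is nothing to prove. If $0<v\leq1/\sqrt3$, it equals $v\sigma'(y)$, and the claim follows from
\[
\tau\leq\ln50-2v<4-2v\leq2/v.
\]
If $v>1/\sqrt3$, the supremum equals $1/(6\sqrt3)$, and we have to show that
\[
g(v):=3\sqrt3(1-v^2)+\ln\frac{1+v}{1-v}\geq\ln50.
\]
The derivative $g'(v)$ has the sign of $1-3\sqrt3(v-v^3)$, which increases on $(1/\sqrt3,1)$. So $g$ is minimal on this interval at the root $v_*$ of $v-v^3=1/(3\sqrt3)=0.1924\ldots$. The values of $v-v^3$ at $0.884$ and $0.885$ are $0.1931\ldots$ and $0.1918\ldots$, whence $0.884<v_*<0.885$. Therefore
\[
g(v_*)=\frac1{v_*}+\ln\frac{1+v_*}{1-v_*}>1.129+\ln16.2>\ln(3.09\cdot16.2)>\ln50.\qedhere
\]
\end{proof}

\begin{lemma}\label{LR}
There is a locally Lipschitz function $R:(y_0,\infty)\times\R\to\R$ such that
\begin{gather}
4R_y\geq R_z^2\quad\text{almost everywhere},\label{R1}\\
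-\frac{G(y,z)}{\sigma(y)-\frac1{51}}\leq D(z)+R(y,z)\leq\frac{G(y,z)}{1-\sigma(y)},\label{R2}\\
D(z)+R(y,z)\geq0\quad\text{if }y\geq y_0+2.\label{R3}
\end{gather}
\end{lemma}

\begin{proof}
We write
\[
\tau=y-y_0,\quad a=\sigma(y),\quad b=e^z,\quad\ell=1-a+ab,\quad\Gamma=\frac{(b-1)^2}{\ell},
\]
so that $G=\sigma'(y)\Gamma=a(1-a)\Gamma$. The upper bound in \eqref{R2} reads $R\leq\bar R$, where
\begin{equation}\label{Rbar}
\bar R:=a\Gamma-D=z-\frac{b-1}{\ell}=-\frac{\sigma(y+z)-\sigma(y)-\sigma'(y)z}{\sigma'(y)}.
\end{equation}
If $\tau\leq2$, then $y<0$, so $\sigma'$ increases on $[y_0,y]$ and $a-\frac1{51}\leq\tau\sigma'(y)$. Hence \eqref{R3} and the lower bound in \eqref{R2} both follow from
\begin{equation}\label{low}
D+R\geq-\Gamma/\tau\ \ \text{for }\tau\leq2,\qquad D+R\geq0\ \ \text{for }\tau\geq2.
\end{equation}
Define the $C^1$ functions
\[
\vartheta(\tau)=\begin{cases}\frac1\tau-\frac12,&0<\tau\leq2,\\[1mm] \frac{2-\tau}{4},&\tau\geq2,\end{cases}\qquad R_1=-D-\vartheta(\tau)(1-b)^2,
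\]
and set
\[
R=\begin{cases}-z^2/\tau,&z\geq0,\\ \min\{R_1,\bar R,0\},&z\leq0.\end{cases}
\]
All the functions involved vanish at $z=0$, so $R$ is locally Lipschitz.

\emph{Step 1: the region $z\geq0$.} Here \eqref{R1} holds with equality. Taylor's formula in \eqref{Rbar} and Lemma \ref{Ls} give
\[
\bar R\geq-\frac{z^2}{2\sigma'(y)}\sup_{\eta\geq y}\sigma''(\eta)\geq-\frac{z^2}{\tau}=R.
\]
Since $\ell\leq b$, we have $\Gamma\geq4\sinh^2(z/2)\geq z^2$. Together with $D\geq z^2/2$, this yields \eqref{low}.

\emph{Step 2: the obstacles for $z\leq0$.} The inequality $R\leq\bar R$ is part of the definition. Now $\ell\leq1$, so $\Gamma\geq(1-b)^2$. As $\vartheta\leq1/\tau$ for $\tau\leq2$ and $\vartheta\leq0$ for $\tau\geq2$, the function $R_1$ satisfies \eqref{low}. So do $\bar R$ and $0$, because both are at least $-D$. Thus $R$ satisfies \eqref{low}.

\emph{Step 3: the inequality \eqref{R1} for $z<0$.} Almost everywhere, the gradient of $R$ agrees with that of any of the three functions attaining the minimum. There is nothing to prove where $R=0$, and two cases remain.

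Suppose first that $R=R_1<0$. We have
\[
\partial_yR_1=-\vartheta'(1-b)^2,\qquad\partial_zR_1=(1-b)(1+2\vartheta b).
\]
If $1+2\vartheta b$ were negative, it would stay negative as $b$ increases to $1$. Then $R_1(y,\cdot)$ would decrease on $[z,0]$ to the value $0$, contradicting $R_1<0$. Hence
\[
0\leq1+2\vartheta b\leq\max\{1,1+2\vartheta\}=2\sqrt{-\vartheta'},
\]
which gives \eqref{R1}.

Suppose next that $R=\bar R<\min\{R_1,0\}$. We claim that $a>1/5$. The function $\tau-4a$ is nondecreasing in $y$, and it equals $\ln12.5-0.8<2$ at $a=1/5$. So $a\leq1/5$ would imply $\vartheta\geq-a$, and hence $R_1\leq-D+a(1-b)^2\leq\bar R$. This proves the claim. By \eqref{Rbar},
\[
\partial_y\bar R=\frac{a(1-a)(1-b)^2}{\ell^2},\qquad\partial_z\bar R=1-\frac b{\ell^2}=\frac{(1-b)\big[(1-a)^2-a^2b\big]}{\ell^2}.
\]
As in the first case, $\bar R<0$ forces the bracket to be nonnegative. Since $\ell\geq1-a$ and $1-a<4a$, we obtain
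\[
0\leq\frac{(1-a)^2-a^2b}{\ell}\leq1-a\leq2\sqrt{a(1-a)},
\]
and \eqref{R1} follows.
\end{proof}

The last inequality is needed only for the patch model. It involves the logarithmic mean
\[
\Lambda(u_1,u_2)=\Big(\int_0^1\frac{d\theta}{(1-\theta)u_1+\theta u_2}\Big)^{-1},
\]
whose role in entropy methods on graphs is familiar from \cite{Maas}.

\begin{lemma}\label{Lm}
For $u_1,u_2>0$ and $h\in\R$ we have $u_1D(h)+u_2D(-h)\geq\Lambda(u_1,u_2)h^2$.
\end{lemma}

\begin{proof}
By continuity we may assume $u_1\neq u_2$. Let $g(h)$ be the left side minus the right side, and let $h_1=\ln(u_2/u_1)$. Using $\Lambda h_1=u_2-u_1$, we find that $g$ and $g'$ vanish at both $0$ and $h_1$. The remainder formula for Hermite interpolation gives $g(h)=\frac1{24}g^{(4)}(\eta)h^2(h-h_1)^2$ for some $\eta$. Finally, $g^{(4)}(\eta)=u_1e^\eta+u_2e^{-\eta}>0$.
\end{proof}

\section{Endemic equilibrium and Lyapunov function}

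\subsection{Global existence and the endemic equilibrium}
Extended by zero at the origin, $SI/(S+I)$ is globally Lipschitz on $[0,\infty)^2$. Standard parabolic theory and the strong maximum principle therefore give the following lemma; see also \cite{ABLN08}.

\begin{lemma}\label{Lex}
For initial data as in Theorem \ref{T1}, the system \eqref{SIS} has a unique global classical solution. It is positive on $\bar\Omega\times(0,\infty)$ and satisfies $\int_\Omega(S+I)=N$. On bounded time intervals it depends continuously on the data in $[C(\bar\Omega)]^2$.
\end{lemma}

Given an endemic equilibrium, put $U=d_II^*$ and $W=d_SS^*$. The sum $U+W$ is harmonic with zero normal derivative, so it is a constant $\kappa>0$. Moreover,
\begin{equation}\label{steady}
-\Delta U=\Delta W=f:=\beta I^*(r-p),\qquad p=\hat p(U),
\end{equation}
where
\[
\hat p(u)=\frac{u/d_I}{u/d_I+(\kappa-u)/d_S},\qquad\hat p'(u)=\frac{\kappa\,\hat p(1-\hat p)}{u(\kappa-u)}>0\quad(0<u<\kappa).
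\]

\begin{lemma}\label{Leq}
Under {\rm(A)} an endemic equilibrium exists. Every endemic equilibrium satisfies $r_{\min}\leq p\leq r_{\max}$.
\end{lemma}

\begin{proof}
Condition (A) implies $0<r_{\min}\leq r_{\max}<1$. Take $\kappa=1$. The constants $\hat p^{-1}(r_{\min})$ and $\hat p^{-1}(r_{\max})$ are an ordered subsolution and supersolution of the Neumann problem for
\[
-d_I\Delta U=\beta U(r-\hat p(U)).
\]
A solution between them gives the positive steady state $((1-U)/d_S,U/d_I)$. As \eqref{SIS} is homogeneous of degree one, a multiple of this state has total population $N$.

For any endemic equilibrium, $\int_\Omega f=0$ shows that $r_{\max}>0$. Let $u_1=\hat p^{-1}(r_{\max})$. Then $f<0$ on $\{U>u_1\}$, and testing \eqref{steady} with $(U-u_1)_+$ shows that this set is empty. The lower bound is trivial if $r_{\min}\leq0$, and otherwise it is proved in the same way.
\end{proof}

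From now on we assume (A) or (B) and fix an endemic equilibrium, which in case (B) is the one in the hypothesis. We choose $m\in(r_{\max},1)$ so close to $r_{\max}$ that
\begin{equation}\label{m}
r_{\min}>\frac m{51}\quad\text{in case (A)},\qquad\min_{\bar\Omega}\frac pm\geq\sigma(y_0+2)\quad\text{in case (B)}.
\end{equation}
The latter is possible because $\sigma(y_0+2)=e^2/(50+e^2)<0.129$. For $\min U\leq u\leq\max U$ we define
\[
Y(u)=\ln\frac{\hat p(u)}{m-\hat p(u)},\qquad y(x)=Y(U(x)).
\]
Then $\sigma(y)=p/m$, and $Y>y_0$ by Lemma \ref{Leq} and \eqref{m}. Since $m<1$,
\begin{equation}\label{Y}
Y'(u)=\frac{m(1-\hat p)}{m-\hat p}\cdot\frac{\kappa}{u(\kappa-u)}\geq\frac{\kappa}{u(\kappa-u)}.
\end{equation}

\subsection{Lyapunov function}
For a solution of \eqref{SIS} and $t>0$ we set
\[
\xi=\ln\frac I{I^*},\qquad\zeta=\ln\frac S{S^*},\qquad z=\xi-\zeta,\qquad P=\frac I{S+I}=\frac{pe^z}{1-p+pe^z},
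\]
and
\begin{equation}\label{H}
H=(P-p)(e^z-1)=\frac{p\,(e^z-1)^2}{1+\frac p{1-p}e^z}\geq0.
\end{equation}
The function \eqref{E} becomes $\mathcal E=\int_\Omega\big(I^*D(\xi)+S^*D(\zeta)\big)$. We also define
\begin{equation}\label{F}
\mathcal F=\int_\Omega\big(U|\nabla\xi|^2+W|\nabla\zeta|^2\big)+\int_\Omega\beta I^*H-\int_\Omega fD(z).
\end{equation}

\begin{lemma}\label{LLy}
For all $t>0$,
\begin{equation}\label{EF}
\frac{d}{dt}\mathcal E+\mathcal F=0.
\end{equation}
Moreover, there is $\delta>0$, independent of the solution, such that
\begin{equation}\label{Fpos}
\mathcal F\geq\delta\int_\Omega\beta I^*H.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\beta I(r-P)$ be the reaction term in the equation for $I$. Since $d_II=Ue^\xi$, integration by parts and \eqref{steady} give
\begin{align*}
-\frac d{dt}\int_\Omega I^*\xi&=-\int_\Omega e^{-\xi}\big(\Delta(Ue^\xi)+\Phi\big)\\
&=-\int_\Omega U|\nabla\xi|^2-\int_\Omega f\xi-\int_\Omega e^{-\xi}\Phi.
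\end{align*}
In the same way,
\[
-\frac d{dt}\int_\Omega S^*\zeta=-\int_\Omega W|\nabla\zeta|^2+\int_\Omega f\zeta+\int_\Omega e^{-\zeta}\Phi.
\]
From $e^{-\xi}\Phi=f-\beta I^*(P-p)$ we obtain
\begin{equation}\label{react}
(e^{-\zeta}-e^{-\xi})\Phi-fz=fD(z)-\beta I^*H.
\end{equation}
Adding the two identities and using the conservation of $\int_\Omega(S+I)$ yields \eqref{EF}.

To prove \eqref{Fpos}, fix $t>0$, let $R=R(y(x),z(x,t))$ with $R$ from Lemma \ref{LR}, and write $\mathcal F=\mathcal F_1+\mathcal F_2$ with
\begin{align*}
\mathcal F_1&=\int_\Omega\big(U|\nabla\xi|^2+W|\nabla\zeta|^2\big)+\int_\Omega fR,\\
\mathcal F_2&=\int_\Omega\beta I^*\big[H-(r-p)(D(z)+R)\big].
\end{align*}

\emph{Step 1: $\mathcal F_1\geq0$.} The range of $(y,z)$ is a compact subset of $(y_0,\infty)\times\R$. On this set the standard mollifications $R^\varepsilon$ converge uniformly to $R$. By \eqref{R1} and Jensen's inequality they satisfy $4R^\varepsilon_y\geq(R^\varepsilon_z)^2$ at every point. The steady state equation gives the mixed identity
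\[
\int_\Omega fR^\varepsilon(y,z)=\int_\Omega\nabla U\cdot\nabla\big[R^\varepsilon(y,z)\big].
\]
Using $U+W=\kappa$, we can write
\begin{equation}\label{quad}
\begin{split}
&U|\nabla\xi|^2+W|\nabla\zeta|^2+\nabla U\cdot\nabla\big[R^\varepsilon(Y(U),\xi-\zeta)\big]\\
&\qquad=\frac1\kappa\big|U\nabla\xi+W\nabla\zeta\big|^2+\Theta^TA\Theta,
\end{split}
\end{equation}
where
\[
\Theta=\begin{bmatrix}\nabla z\\[1mm]\nabla U\end{bmatrix},\qquad
A=\begin{bmatrix}\frac{UW}{\kappa}&\frac12R^\varepsilon_z\\[1mm]\frac12R^\varepsilon_z&Y'(U)R^\varepsilon_y\end{bmatrix}.
\]
The first entry of $A$ is positive, and \eqref{Y} shows that
\[
\det A\geq R^\varepsilon_y-\tfrac14(R^\varepsilon_z)^2\geq0.
\]
Hence \eqref{quad} is nonnegative. Integrating it and letting $\varepsilon\to0$ gives $\mathcal F_1\geq0$.

\emph{Step 2: the estimate of $\mathcal F_2$.} Since $m\sigma(y)=p$ and $e^y=\frac p{m-p}\geq\frac p{1-p}$, a comparison of \eqref{G} with \eqref{H} shows that
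\[
mG(y,z)\leq H.
\]
We have $r_{\max}<m$, and in case (A) also $r_{\min}>m/51$. So there is $\delta\in(0,1)$ such that the function
\[
\tilde r=p+\frac{r-p}{1-\delta}
\]
satisfies $\tilde r\leq m$ on $\bar\Omega$, and in case (A) also $\tilde r\geq m/51$. At points where $D+R\geq0$, the upper bound in \eqref{R2} gives
\[
(\tilde r-p)(D+R)\leq m\big(1-\sigma(y)\big)(D+R)\leq mG.
\]
By \eqref{R3} and \eqref{m}, points where $D+R<0$ occur only in case (A). There the lower bound in \eqref{R2} gives
\[
(\tilde r-p)(D+R)\leq m\big(\sigma(y)-\tfrac1{51}\big)|D+R|\leq mG.
\]
In all cases, therefore,
\begin{equation}\label{point}
(r-p)(D+R)\leq(1-\delta)H.
\end{equation}
Thus $\mathcal F_2\geq\delta\int_\Omega\beta I^*H$, and \eqref{Fpos} follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section the constants depend on the initial data only through $N$ and an upper bound for $\mathcal E(1)$. This quantity is finite by Lemma \ref{Lex}.

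\subsection{Boundedness of solutions}

\begin{lemma}\label{Lb}
We have $c\leq S,I\leq C$ on $\bar\Omega\times[2,\infty)$, and
\[
\|S(\cdot,t)\|_{W^{1,\infty}}+\|I(\cdot,t)\|_{W^{1,\infty}}\leq C\quad\text{for }t\geq3.
\]
\end{lemma}

\begin{proof}
At a fixed positive time the Neumann heat kernel is continuous and positive on $\bar\Omega\times\bar\Omega$. Hence, for $d\in\{d_S,d_I\}$ and $\varphi\geq0$,
\begin{equation}\label{heat}
c\int_\Omega\varphi\leq e^{d\Delta}\varphi\leq C\int_\Omega\varphi.
\end{equation}
From $I_t\leq d_I\Delta I+\|\beta\|_{L^\infty}I$ and \eqref{heat} we get $I\leq C$ for $t\geq1$. Then $S_t\leq d_S\Delta S+C$ for $t\geq1$, so $S\leq C$ for $t\geq2$.

Lemma \ref{LLy} gives $\mathcal E(t)\leq\mathcal E(1)$ for $t\geq1$. As $-\xi\leq D(\xi)+1$, Jensen's inequality implies
\[
-\ln\frac{\int_\Omega I}{\int_\Omega I^*}\leq-\frac{\int_\Omega I^*\xi}{\int_\Omega I^*}\leq\frac{\mathcal E(1)}{\int_\Omega I^*}+1.
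\]
So $\int_\Omega I\geq c$ for $t\geq1$, and likewise $\int_\Omega S\geq c$. The pointwise lower bounds for $t\geq2$ now follow from \eqref{heat} and
\[
I_t\geq d_I\Delta I-\|\gamma\|_{L^\infty}I,\qquad S_t\geq d_S\Delta S-\|\beta\|_{L^\infty}S.
\]
Finally, the reaction terms are bounded for $t\geq2$. The gradient bound follows from the variation-of-constants formula on $[t-1,t]$ and the standard estimate $\|\nabla e^{sd\Delta}\varphi\|_{L^\infty}\leq Cs^{-1/2}\|\varphi\|_{L^\infty}$ for $0<s\leq1$.
\end{proof}

\subsection{Convergence and decay rate}

\begin{lemma}\label{Ld}
There is $\mu>0$ such that $\mathcal E\leq\mu\mathcal F$ for $t\geq2$. Consequently,
\begin{equation}\label{L2}
\|S-S^*\|_{L^2}^2+\|I-I^*\|_{L^2}^2\leq C\mathcal E(1)e^{-t/\mu}\quad\text{for }t\geq2.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lb}, the functions $\xi$, $\zeta$ and $z$ are uniformly bounded for $t\geq2$. Hence $H\geq cz^2$ and $|fD(z)|\leq Cz^2$. The first of these and \eqref{Fpos} give $\|z\|_{L^2}^2\leq C\mathcal F$. The second and \eqref{F} then give
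\[
\|\nabla\xi\|_{L^2}^2+\|\nabla\zeta\|_{L^2}^2\leq C\mathcal F.
\]
Let $\bar\xi$ be the mean of $\xi$ over $\Omega$. By the Poincar\'e inequality and $\zeta=\xi-z$,
\[
\|\xi-\bar\xi\|_{L^2}^2+\|\zeta-\bar\xi\|_{L^2}^2\leq C\mathcal F.
\]
The solution and the equilibrium have the same total population, so
\[
N\big|e^{\bar\xi}-1\big|=\Big|\int_\Omega I^*\big(e^{\bar\xi}-e^\xi\big)+\int_\Omega S^*\big(e^{\bar\xi}-e^\zeta\big)\Big|\leq C\mathcal F^{1/2}.
\]
Thus $\bar\xi^2\leq C\mathcal F$, and
\[
\mathcal E\leq C\big(\|\xi\|_{L^2}^2+\|\zeta\|_{L^2}^2\big)\leq\mu\mathcal F.
\]
Inserting this into \eqref{EF} gives $\mathcal E(t)\leq\mathcal E(1)e^{-(t-2)/\mu}$ for $t\geq2$. In view of Lemma \ref{Lb}, the left side of \eqref{L2} is at most $C\mathcal E$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
An endemic equilibrium exists by Lemma \ref{Leq} in case (A), and by assumption in case (B). We apply the Gagliardo-Nirenberg inequality
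\[
\|\varphi\|_{L^\infty}\leq C\|\varphi\|_{W^{1,\infty}}^{\frac n{n+2}}\|\varphi\|_{L^2}^{\frac2{n+2}}
\]
to $S-S^*$ and $I-I^*$. Lemmas \ref{Lb} and \ref{Ld} then yield
\begin{equation}\label{final}
\|S-S^*\|_{L^\infty}+\|I-I^*\|_{L^\infty}\leq C\mathcal E(1)^{\frac1{n+2}}e^{-\frac{t}{(n+2)\mu}}\quad\text{for }t\geq3.
\end{equation}
This proves \eqref{decay}, and applying \eqref{decay} to any other endemic equilibrium proves uniqueness. If the initial data tend to $(S^*,I^*)$ uniformly, then by Lemma \ref{Lex} so does the solution on $\bar\Omega\times[0,3]$, and $\mathcal E(1)\to0$. Stability therefore follows from \eqref{final}. \qed

\section{Proof of Theorem \ref{T2}}

We keep the notation of Section 3, with a subscript for the patch. The solution is positive for $t>0$ because $(L_{jk})$ is irreducible. For the same reason $U_j+W_j=\kappa$ is constant, and
\[
f_j=\sum_kL_{jk}(U_j-U_k)=\beta_jI_j^*(r_j-p_j).
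\]
Lemma \ref{Leq} holds with the same subsolution, supersolution and test functions. So we may choose $m$, $Y$ and $\delta$ as before. By the symmetry of $(L_{jk})$,
\[
\sum_{j,k}L_{jk}U_k(\xi_k-\xi_j)=\sum_jf_j\xi_j,\qquad\sum_{j,k}L_{jk}U_k=\sum_{j,k}L_{jk}U_j.
\]
It follows that
\begin{align*}
-\frac d{dt}\sum_jI_j^*\xi_j&=-\sum_{j,k}L_{jk}\big(U_ke^{\xi_k-\xi_j}-U_j\big)-\sum_je^{-\xi_j}\Phi_j\\
&=-\sum_{j,k}L_{jk}U_kD(\xi_k-\xi_j)-\sum_jf_j\xi_j-\sum_je^{-\xi_j}\Phi_j.
\end{align*}
The analogous identity for $S$ and \eqref{react} give \eqref{EF} with
\[
\mathcal F=\frac12\sum_{j,k}L_{jk}Q_{jk}+\sum_j\beta_jI_j^*H_j-\sum_jf_jD(z_j),
\]
where
\[
Q_{jk}=U_kD(\xi_k-\xi_j)+U_jD(\xi_j-\xi_k)+W_kD(\zeta_k-\zeta_j)+W_jD(\zeta_j-\zeta_k).
\]
Let $R^{(j)}=R(y_j,z_j)$. We claim that for all $j$ and $k$,
\begin{equation}\label{edge}
Q_{jk}+(U_k-U_j)\big(R^{(k)}-R^{(j)}\big)\geq0.
\end{equation}
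For $\theta\in[0,1]$ put $U(\theta)=(1-\theta)U_j+\theta U_k$ and $W(\theta)=\kappa-U(\theta)$, and define
\begin{align*}
\xi(\theta)&=\xi_j+(\xi_k-\xi_j)\Lambda(U_j,U_k)\int_0^\theta\frac{ds}{U(s)},\\
\zeta(\theta)&=\zeta_j+(\zeta_k-\zeta_j)\Lambda(W_j,W_k)\int_0^\theta\frac{ds}{W(s)}.
\end{align*}
These functions join the values at patch $j$ to those at patch $k$. By Lemma \ref{Lm},
\[
\int_0^1\big(U\xi'^2+W\zeta'^2\big)d\theta=\Lambda(U_j,U_k)(\xi_k-\xi_j)^2+\Lambda(W_j,W_k)(\zeta_k-\zeta_j)^2\leq Q_{jk}.
\]
The identity \eqref{quad} and the nonnegativity of $A$ are pointwise statements that do not use the steady state equation, so they hold for these functions of $\theta$. Since $U'=U_k-U_j$ is constant, integrating \eqref{quad} over $[0,1]$ and letting $\varepsilon\to0$ proves \eqref{edge}.

Now
\[
\sum_jf_jR^{(j)}=\frac12\sum_{j,k}L_{jk}(U_k-U_j)\big(R^{(k)}-R^{(j)}\big).
\]
Combining this with \eqref{edge} and the pointwise estimate \eqref{point}, we obtain
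\[
\mathcal F\geq\delta\sum_j\beta_jI_j^*H_j.
\]
In particular $\mathcal E(t)\leq\mathcal E(1)$ for $t\geq1$. As $D(h)\to\infty$ for $|h|\to\infty$, all $\xi_j$ and $\zeta_j$ are bounded for $t\geq1$. Moreover,
\[
Q_{jk}\geq c\big[(\xi_k-\xi_j)^2+(\zeta_k-\zeta_j)^2\big]
\]
by Lemma \ref{Lm}. The proof of Lemma \ref{Ld} now applies, with the Poincar\'e inequality on a connected finite graph, and gives \eqref{L2}. All norms on $\R^J$ are equivalent, so exponential convergence, uniqueness and stability follow as in Section 4. \qed

\end{document}
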